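\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}
\def\be{\mathbf{e}}
\def\dH{\dim_{\mathcal{H}}}
\def\dF{\dim_{\mathcal{F}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hausdorff and Fourier dimension at the endpoint]{Hausdorff and Fourier dimension at the endpoint, and Ahlfors--David regular Salem measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $d\geq 1$ and $0\leq t\leq s\leq d$ we construct a compact set in $\R^d$ of positive and finite $s$-dimensional Hausdorff measure and Fourier dimension $t$, carrying a probability measure with
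$$\mu(B(x,r))\lesssim r^s\quad\text{and}\quad |\hat\mu(\xi)|\lesssim|\xi|^{-t/2}.$$
This extends a theorem of Li and Liu from the line to every dimension and removes both of its $\epsilon$-losses. The case $s=d$ answers their question on sets of positive Lebesgue measure.

The measure is Ahlfors--David regular when $t<s<d$, and also when $d\geq2$ and $d-1<t=s<d$. The second case answers a question of Mitsis in that range. In particular, regular Salem measures with endpoint decay exist for every real dimension $s\geq1$. We also find the exact range of $L^2$ Fourier restriction for these Salem measures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prescribing Hausdorff and Fourier dimension}
The Fourier dimension $\dF E$ of a compact set $E\subset\R^d$ is the supremum of all $t\leq d$ such that some probability measure on $E$ satisfies $|\hat\mu(\xi)|\lesssim|\xi|^{-t/2}$. It never exceeds the Hausdorff dimension $\dH E$, and $E$ is a Salem set when the two agree. See \cite{Mat15} for background.

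Using Diophantine approximation, Li and Liu \cite{LL} proved that for all $0\leq t\leq s\leq1$ there is a set $E\subset\R$ with $\dH E=s$ and $\dF E=t$ on which a single measure satisfies
\begin{equation}\label{LL}
\mu(B(x,r))\lesssim_\epsilon r^{s-\epsilon},\qquad|\hat\mu(\xi)|\lesssim_\epsilon|\xi|^{-t/2+\epsilon},\qquad\forall\,\epsilon>0.
\end{equation}
They expected a similar result in $\R^d$. Fraser, Hambrook and Ryou \cite{FHR} later built deterministic measures in $\R^d$ that satisfy \eqref{LL} and are extremal for Fourier restriction, but their theorem does not determine the Fourier dimension of the support when $t<s$.

More is known when $t=s$. Lai, Shi and Xie \cite{LSX} and Fu, Wang and Zhu \cite{FWZ} recently found new deterministic Salem sets in $\R^d$, with an $\epsilon$-loss in the decay. Salem measures satisfying \eqref{LL} with $\epsilon=0$ go back to K\"orner; see Chen \cite{Che16} for this history and for refinements, and Chen and Seeger \cite{CS17} for $\R^d$. The theorem of Chen and Seeger controls the dimension of the support, and not its Hausdorff measure $\mathcal H^s$.

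Our main theorem covers all parameters with no loss. Call $\mu$ \emph{$s$-regular} (in the sense of Ahlfors and David) if
$$\mu(B(x,r))\approx r^s,\qquad\forall\,x\in\supp\mu,\ 0<r\leq1.$$

\begin{thm}\label{thm-main}
Suppose $d\geq1$ and $0\leq t\leq s\leq d$. There is a probability measure $\mu$ with compact support $E\subset\R^d$ such that $\dH E=s$, $\dF E=t$, and the following hold.
\begin{enumerate}[(i)]
\item $0<\mathcal H^s(E)<\infty$, and $\mu(B(x,r))\lesssim r^s$ for all $x\in\R^d$, $r>0$.
\item $|\hat\mu(\xi)|\lesssim|\xi|^{-t/2}$.
\item If $(s,t)\neq(d,0)$, then every nonzero complex measure $\nu$ on $E$ satisfies
\begin{equation}\label{no-faster}
\limsup_{|\xi|\to\infty}|\xi|^{t/2}|\hat\nu(\xi)|>0.
\end{equation}
\item If $t<s<d$, or if $d\geq2$ and $d-1\leq t=s<d$, then $\mu$ is $s$-regular.
\end{enumerate}
\end{thm}

Thus $\mu$ has the fastest decay available on $E$, in the sense that $O$ cannot be replaced by $o$. The exception in (iii) is forced by (i) and the Riemann--Lebesgue lemma. One feature of \cite{LL} is lost: for $0<s<d$ our sets are in general obtained by the probabilistic method and are not explicit.

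\subsection{Regular Salem measures}
The hardest part of Theorem \ref{thm-main} is (iv) with $t=s$. Mitsis \cite{Mit02} asked whether an $s$-regular measure can satisfy $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$; see also \cite[Problem 20]{Mat04}. The question is recalled for the line in \cite{Che16} and for $\R^d$ in \cite{CS17}. The sphere is an example with $s=d-1$. Random Cantor sets give regular measures with decay $|\xi|^{-s/2+\epsilon}$, see \cite{LP09}\cite{Shm17}\cite{SS}. To our knowledge, no example with the exact decay was known for any non-integer $s$, in any dimension.

\begin{thm}\label{thm-Mitsis}
Suppose $d\geq2$ and $d-1<s<d$. There is a compactly supported $s$-regular probability measure on $\R^d$ with $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$.
\end{thm}

In the usual random constructions a union bound over frequencies costs a factor $\sqrt{\log|\xi|}$, and a regular measure has no room to absorb it. We imitate the sphere instead. At scale $\delta$ our set consists of about $\delta^{-s/2}$ thin plates with separated directions, so a frequency of size $\delta^{-1}$ is normal to only $O(1)$ of them. Randomness is needed only for the other plates, and there we have a power to spare.

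The method requires flat pieces of codimension one. It does not decide the question of Mitsis in the line, or for non-integer $s<d-1$. For those parameters we obtain (i)--(iii), but not the lower bound on $\mu(B(x,r))$.

\subsection{Sets of positive Lebesgue measure}
Li and Liu \cite{LL} asked whether, for each $0\leq t\leq1$, some $E\subset\R$ of positive Lebesgue measure has Fourier dimension $t$ and carries an $L^1$ function with the optimal decay. As they note, the cases $t=0$ and $t=1$ follow from \cite{EPS15} and \cite{Shm17}. The answer is yes, and the sets are given by a Diophantine condition. Write $\|x\|:=\dist(x,\Z^d)$.

\begin{thm}\label{thm-positive}
Suppose $0<t<2d$. If $\{q_i\}$ increases fast enough and $q_1$ is large, then
$$E_t:=\{x\in[0,1]^d:\|q_ix\|\geq q_i^{-\frac t{2d-t}},\ \forall\,i\}$$
has positive Lebesgue measure, and there is a function $0\leq f\leq\chi_{E_t}$ with $\int f>0$ and $|\hat f(\xi)|\lesssim|\xi|^{-t/2}$. Every nonzero complex measure on $E_t$ satisfies \eqref{no-faster}. In particular $\dF E_t=\min\{t,d\}$.
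\end{thm}

\subsection{Fourier restriction}
Suppose $0<s,t<d$, and $\mu$ satisfies $\mu(B(x,r))\lesssim r^s$ and $|\hat\mu(\xi)|\lesssim|\xi|^{-t/2}$. By Mockenhaupt \cite{Moc00}, Mitsis \cite{Mit02} and, at the endpoint, Bak and Seeger \cite{BS11},
\begin{equation}\label{MMBS}
\|\widehat{f\,d\mu}\|_{L^p(\R^d)}\lesssim\|f\|_{L^2(\mu)}
\end{equation}
holds for all $p\geq(4d-4s+2t)/t$. So the measures of Theorem \ref{thm-main} reach the endpoint, which \eqref{LL} does not guarantee. This exponent is known to be best possible in general \cite{HL16}\cite{LL}\cite{FHR}. Our plates are Knapp examples, and they show that regularity does not improve it.

\begin{thm}\label{thm-restriction}
For the measure constructed in Theorem \ref{thm-Mitsis}, the estimate \eqref{MMBS} holds if and only if $p\geq(4d-2s)/s$. Moreover, for $p,q\in[1,\infty]$ the $L^q(\mu)\to L^p(\R^d)$ estimate fails whenever $p<\frac{2d-s}{s}q'$, where $\frac1q+\frac1{q'}=1$.
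\end{thm}

\subsection*{Organization}
Section \ref{sec-positive} proves Theorem \ref{thm-positive} and the case $s=d$ of Theorem \ref{thm-main}. Section \ref{sec-nonSalem} treats $t<s<d$. Theorem \ref{thm-Mitsis} is proved in Section \ref{sec-Mitsis}, which can be read on its own. Section \ref{sec-finite} treats $t=s<d$ and finishes the proof of Theorem \ref{thm-main}. Section \ref{sec-restriction} proves Theorem \ref{thm-restriction}.

\subsection*{Notation}
We write $e(u):=e^{-2\pi iu}$, $\hat\mu(\xi):=\int e(x\cdot\xi)\,d\mu(x)$, and $\be_1,\dots,\be_d$ for the standard basis. Throughout, $\psi$ is a fixed smooth probability density supported in the open unit ball, and $\psi_\rho:=\rho^{-d}\psi(\cdot/\rho)$. Two elementary facts are used more than once. If $0<\alpha<\alpha'$ and $\rho_{i+1}\leq\rho_i/2$, then
\begin{equation}\label{geometric}
\sum_i\rho_i^\alpha(1+\rho_i|\xi|)^{-\alpha'}\lesssim|\xi|^{-\alpha}.
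\end{equation}
For real $x\geq1$, a greedy choice gives integers $m_n$ with
\begin{equation}\label{greedy}
m_n\in\{\lfloor x\rfloor,\lceil x\rceil\},\qquad x^n/2\leq m_1\cdots m_n\leq2x^n.
\end{equation}

\section{Sets of positive Lebesgue measure}\label{sec-positive}
We bound the Fourier dimension from above by cutting small periodic holes. This is a quantitative form of the idea behind Example 7 in \cite{EPS15}. Given $\phi\in C_0^\infty(\R^d)$ and $q,\rho>0$, put
\begin{equation}\label{def-h}
h(x):=\sum_{z\in\Z^d}\phi\Big(\frac{x-z/q}{\rho}\Big),\qquad\eta:=q\rho.
\end{equation}
By Poisson summation, every finite measure $\lambda$ satisfies
\begin{equation}\label{Poisson}
\widehat{h\lambda}(\xi)=\eta^d\sum_{k\in\Z^d}\hat\phi(\eta k)\,\hat\lambda(\xi-qk).
\end{equation}

\subsection{Holes prevent faster decay}
\begin{lem}\label{lem-holes}
Suppose $0\leq t<2d$, $q_i\to\infty$, and $\rho_i^{t/2}\lesssim(q_i\rho_i)^d\leq1$. If a compact set $E$ satisfies $\dist(E,q_i^{-1}\Z^d)\geq\rho_i$ for all $i$, then every nonzero complex measure on $E$ satisfies \eqref{no-faster}.
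\end{lem}
\begin{proof}
Let $\nu$ be a complex measure on $E$ with $\hat\nu(\xi)=o(|\xi|^{-t/2})$. Take $\phi=\psi$, $q=q_i$, $\rho=\rho_i$ in \eqref{def-h}, so that $h\nu=0$. For fixed $\xi$ and $i\to\infty$, \eqref{Poisson} gives
$$|\hat\nu(\xi)|\leq\sum_{k\neq0}|\hat\psi(\eta_ik)||\hat\nu(\xi-q_ik)|\leq o(1)\,q_i^{-t/2}\sum_{k\neq0}|\hat\psi(\eta_ik)||k|^{-t/2}.$$
As $t/2<d$, the last sum is $\lesssim\eta_i^{t/2-d}$. The right side is therefore $o(1)\rho_i^{t/2}\eta_i^{-d}=o(1)$, and $\nu=0$.
\end{proof}

\subsection{A function with optimal decay}
We now prove Theorem \ref{thm-positive}. Let $\eta_i:=q_i^{-t/(2d-t)}$ and $\rho_i:=\eta_i/q_i$. Then $\eta_i^d=\rho_i^{t/2}$, so Lemma \ref{lem-holes} applies to $E_t$.

Fix a smooth $\phi$ with $\chi_{B(0,1)}\leq\phi\leq\chi_{B(0,2)}$ and define $h_i$ by \eqref{def-h}. We may assume $\eta_i<1/4$, so $0\leq h_i\leq1$. Take a nonzero smooth $0\leq f_0\leq\chi_{[0,1]^d}$ and set $f_i:=(1-h_i)f_{i-1}$. These functions decrease to a limit $f$ with $0\leq f\leq\chi_{E_t}$. Since
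$$|\hat\phi(\eta_ik)|\lesssim(1+\rho_i|q_ik|)^{-d}\leq(1+\rho_i|\xi|)^{-d}(1+\rho_i|\xi-q_ik|)^d,$$
formula \eqref{Poisson} gives
$$|\widehat{h_if_{i-1}}(\xi)|\leq C_\phi\,\rho_i^{t/2}(1+\rho_i|\xi|)^{-d}\sum_k(1+\rho_i|\xi-q_ik|)^d|\widehat{f_{i-1}}(\xi-q_ik)|.$$
The function $\widehat{f_{i-1}}$ is Schwartz and bounded by $1$. As $q_i\to\infty$, the term with $q_ik$ nearest to $\xi$ is at most $1+o(1)$ and the others add up to $o(1)$, uniformly in $\xi$. So the sum is at most $2$ when $q_i$ is large in terms of $f_{i-1}$. Hence
$$|\hat f(\xi)-\widehat{f_0}(\xi)|\leq2C_\phi\sum_i\rho_i^{t/2}(1+\rho_i|\xi|)^{-d}.$$
At $\xi=0$ this shows $\int f>0$ if $q_1$ is large, and \eqref{geometric} gives the decay. Theorem \ref{thm-positive} is proved.

For $s=d$ and $t>0$, Theorem \ref{thm-main} follows by normalizing $f\,dx$. For $s=d$ and $t=0$, use normalized Lebesgue measure on
$$\{x\in[0,1]^d:\|2^{i^2}x\|\geq2^{-i-2},\ \forall\,i\geq1\}.$$
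This set has measure at least $1/2$. Lemma \ref{lem-holes} applies to it with every exponent in $(0,2d)$, so its Fourier dimension is $0$.

\section{Regular measures: the case $t<s<d$}\label{sec-nonSalem}
Deleting the mass in the holes could destroy regularity, so here we push it aside. This is done inside a Cantor construction with random translations, in the spirit of Bluhm \cite{Blu96}. We need two estimates.

\begin{lem}\label{lem-cost}
Let $h$ be as in \eqref{def-h} with $\eta\leq1$. If $\lambda$ is a probability measure with $|\hat\lambda(\xi)|\leq A|\xi|^{-d/2}$, then $|\widehat{h\lambda}(\xi)|\lesssim_\phi\eta^d+A\rho^{d/2}$ for all $\xi$.
\end{lem}
\begin{proof}
Put $u=\xi/q$ in \eqref{Poisson}. At most one $k$ has $|k-u|<1/2$, and it contributes $O(\eta^d)$. Splitting at $|k-u|=\eta^{-1}$, we see that
$$\sum_{|k-u|\geq1/2}|\hat\phi(\eta k)||k-u|^{-d/2}\lesssim\eta^{-d/2}.$$
So the other terms contribute $\lesssim A\eta^{d/2}q^{-d/2}=A\rho^{d/2}$.
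\end{proof}

\begin{lem}\label{lem-Hoeffding}
Let $\sigma$ be the average of $N$ independent random probability measures on $B(0,R)$. With probability at least $9/10$,
$$|\hat\sigma(\xi)-\E\hat\sigma(\xi)|\leq C_{d,R}\,N^{-1/2}\log^{1/2}(2+N+|\xi|),\qquad\forall\,\xi\in\R^d.$$
\end{lem}
\begin{proof}
By Hoeffding's inequality, the bound with constant $C$ fails at a given $\xi$ with probability at most $4(2+N+|\xi|)^{-cC^2}$. For large $C$ the sum over $\xi\in N^{-1}\Z^d$ is below $1/10$. The left side is $O(R)$-Lipschitz, which handles all other $\xi$.
\end{proof}

\subsection{The construction}
Let $M\geq100$ be large and $\delta_n:=M^{-n}$. Take $m_n$ from \eqref{greedy} with $x=M^s$, so that $N_n:=m_1\cdots m_n\approx\delta_n^{-s}$. As $s<d$, for large $M$ the unit ball contains a $100/M$-separated set $A_n$ with $m_n$ points. Fix a smooth $\phi$ with $\chi_{B(0,4)}\leq\phi\leq\chi_{B(0,5)}$, and define $h_n$ by \eqref{def-h} with
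$$\rho=\delta_n,\qquad q=q_n:=\tfrac1{20}\delta_n^{\frac t{2d}-1}.$$
The lattice $q_n^{-1}\Z^d$ has spacing at least $20\delta_n$, so $0\leq h_n\leq1$.

Start from $X_0=\{0\}$. Given $X_n$, take independent vectors $U_x$, $x\in X_n$, with density $\psi$. The children of $x$ are the points
$$y=x+\delta_n(a+U_x),\qquad a\in A_{n+1}.$$
Each child $y$ is then shifted by $10\delta_{n+1}\be_1$ with probability $h_{n+1}(y)$, independently of the others. The resulting points form $X_{n+1}$.

All descendants of $x\in X_n$ stay within $\sum_{j\geq n}(2\delta_j+10\delta_{j+1})\leq3\delta_n$ of $x$. Siblings in $X_n$ are at least $80\delta_n$ apart, so by induction the whole set $X_n$ is $80\delta_n$-separated. Hence the uniform probability measures $\sigma_n$ on $X_n$ converge weakly to a measure $\mu$ that gives mass $N_n^{-1}$ to each closed ball $B(x,3\delta_n)$, $x\in X_n$. Thus $\mu$ is $s$-regular, and (i) and (iv) follow.

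For $n\geq1$, a point of $X_n$ that was not shifted has $h_n<1$, so it is at least $4\delta_n$ away from $q_n^{-1}\Z^d$. A shifted point ends between $5\delta_n$ and $15\delta_n$ from some lattice point, so it is at least $5\delta_n$ away from all of them. Therefore $\dist(\supp\mu,q_n^{-1}\Z^d)\geq\delta_n$, and Lemma \ref{lem-holes} gives (iii).

\subsection{Fourier decay}
Let $\kappa_n$ be the law of $\delta_n(a+U)$, where $a$ is uniform in $A_{n+1}$ and $U$ is independent with density $\psi$. Put
$$\lambda_n:=\sigma_n*\kappa_n,\qquad\Delta_0:=\sigma_0,\qquad\Delta_{n+1}:=\sigma_{n+1}-\lambda_n.$$
We claim that the sets $X_j$ can be chosen one after another so that, for a constant $C_0\geq1$,
\begin{equation}\label{induction}
|\widehat{\Delta_j}(\xi)|\leq C_0\,\delta_j^{t/2}(1+\delta_j|\xi|),\qquad\forall\,\xi.
\end{equation}
This is clear for $j=0$. Assume it for $j\leq n$. Below, $C$ does not depend on $n$, $M$ or $C_0$. We have $\lambda_n=\sum_{j\leq n}\Delta_j*\kappa_j*\cdots*\kappa_n$ and $|\widehat{\kappa_j}(\xi)|\leq|\hat\psi(\delta_j\xi)|$, so
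\begin{equation}\label{lambda-n}
|\widehat{\lambda_n}(\xi)|\leq CC_0\sum_{j\leq n}\delta_j^{t/2}(1+\delta_j|\xi|)^{-d/2}.
\end{equation}
Since $t<d$, this is at most $CC_0\delta_n^{(t-d)/2}|\xi|^{-d/2}$. With $X_n$ fixed,
$$\E\widehat{\Delta_{n+1}}(\xi)=\big(e(10\delta_{n+1}\xi_1)-1\big)\,\widehat{h_{n+1}\lambda_n}(\xi).$$
Lemma \ref{lem-cost} then gives
$$|\E\widehat{\Delta_{n+1}}(\xi)|\leq C\big(1+C_0M^{-(d-t)/2}\big)\delta_{n+1}^{t/2}.$$
Also $\sigma_{n+1}$ is the average of $N_n\approx\delta_n^{-s}$ independent probability measures. As $t<s$, Lemma \ref{lem-Hoeffding} provides an outcome with
$$|\widehat{\Delta_{n+1}}(\xi)-\E\widehat{\Delta_{n+1}}(\xi)|\leq C_M\,\delta_{n+1}^{t/2}(1+\delta_{n+1}|\xi|),\qquad\forall\,\xi.$$
Fix $M$ so that $CM^{-(d-t)/2}\leq1/2$, and then take $C_0\geq2(C+C_M)$. This proves \eqref{induction} for $j=n+1$.

Finally $\lambda_n\to\mu$ weakly. So (ii) follows from \eqref{lambda-n} and \eqref{geometric} if $t>0$, and it is trivial if $t=0$.

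\section{Regular Salem measures}\label{sec-Mitsis}
This section proves Theorem \ref{thm-Mitsis}. Put $k:=d-1$, so that $1\leq k<s<k+1\leq2k$. We first describe a family of measures, all of them $s$-regular, and then select one with the right decay.

\subsection{A family of directions}
The Fourier transform of a flat parallelepiped decays slowly in the directions normal to its faces. So the edges of our plates must turn along with their normals. For $\theta\in[0,1]^k$ and a small $\epsilon>0$ define
$$v_i(\theta):=\be_i+\epsilon\Big(\theta_i\be_d+\sum_{j\leq k,\,j\neq i}\frac{\theta_i-\theta_j}{i-j}\,\be_j\Big),\qquad1\leq i\leq k,$$
and let $V(\theta)$ be the $d\times k$ matrix with these columns. In the plane this is just $v_1(\theta)=(1,\epsilon\theta)$.

\begin{lem}\label{lem-sublevel}
If $\epsilon$ is small in terms of $d$, then for every unit vector $\omega\in\R^d$ and all $r_1,\dots,r_k>0$,
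$$|\{\theta\in[0,1]^k:|\omega\cdot v_i(\theta)|\leq r_i,\ \forall\,i\}|\lesssim_\epsilon r_1\cdots r_k.$$
\end{lem}
\begin{proof}
For $c\in\R^k$, the affine function $\theta\mapsto\sum_ic_i\,\omega\cdot v_i(\theta)$ has gradient $\epsilon\gamma(\omega,c)$, where
$$\gamma_i(\omega,c)=\omega_dc_i+\sum_{j\leq k,\,j\neq i}\frac{c_i\omega_j+c_j\omega_i}{i-j}.$$
Suppose $c\neq0$ and $\omega_ic_i=0$ for all $i\leq k$. Then
$$\Big(\omega_d+\sum_{j\leq k}\frac{\omega_j}{z-j}\Big)\Big(\sum_{j\leq k}\frac{c_j}{z-j}\Big)$$
is a nonzero rational function of $z$ that vanishes at infinity and has only simple poles. Its residue at $z=i$ is $\gamma_i(\omega,c)$. Hence $\gamma(\omega,c)\neq0$. By compactness there is $c_0=c_0(d)>0$ such that $|\gamma(\omega,c)|\geq c_0$ for all unit vectors $\omega,c$ with $\max_i|\omega_ic_i|\leq c_0$.

Now fix $\omega$ and let $I:=\{i\leq k:|\omega_i|\leq c_0\}$. Taking $c$ supported on $I$, we see that the affine map $\theta\mapsto(\omega\cdot v_i(\theta))_{i\in I}$ is onto $\R^I$, with singular values at least $\epsilon c_0$. So our set has measure $\lesssim_\epsilon\prod_{i\in I}r_i$. For $i\notin I$ and small $\epsilon$ we have $|\omega\cdot v_i(\theta)|\geq c_0/2$. Thus the set is empty unless $r_i\geq c_0/2$ for all such $i$.
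\end{proof}

\subsection{The construction}
Let $K\geq4$ be a large power of $2$, depending on $d$ and $s$, and put
$$\beta:=K^{\frac{2(s-k)}{2k-s}},\qquad M:=K^2\beta.$$
Then $\beta^k=M^{s-k}$ and $(K\beta)^k=M^{s/2}$. Take integers $B_n$ from \eqref{greedy} with $x=\beta$, and define
$$\ell_n:=K^{-n},\qquad L_n:=K^nB_1\cdots B_n,\qquad\delta_n:=\ell_n/L_n,\qquad N_n:=L_n^k.$$
In generation $n$ there will be $N_n$ plates of length about $\ell_n$ and thickness about $\delta_n$. Note that
\begin{equation}\label{scales}
M/2\leq\delta_n/\delta_{n+1}\leq2M,\qquad N_n\approx\delta_n^{-s/2}.
\end{equation}
After $K$, we fix $\epsilon$ so small that Lemma \ref{lem-sublevel} holds and
\begin{equation}\label{tilt}
|(V(\theta)-V(\theta'))u|\leq\frac{|\theta-\theta'|_\infty|u|_\infty}{2K\beta},\qquad\forall\,u\in\R^k.
\end{equation}
From then on implicit constants may depend on $d,s,K,\epsilon$, but never on $n$.

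Let $\T_n$ be the partition of $[0,1)^k$ into the $N_n$ cubes $T=\theta_T+[0,L_n^{-1})^k$. These cubes form a tree under inclusion. Each $T\in\T_n$ has $(KB_{n+1})^k$ children, which we label once and for all by the pairs
$$(a,b)\in(\Z/K\Z)^k\times\{1,\dots,B_{n+1}^k\}.$$
To each child $T'$ assign a number $H(T')\in[0,1]\cap(4B_{n+1})^{-k}\Z$ that is an injective function of $(a\bmod4,\,b)$.

The free parameters of the construction are pairs
$$(g_T,U_T)\in(\Z/K\Z)^k\times[0,1]^d,$$
one for each node $T$. They determine points $x_T\in\R^d$ as follows. The root has $x_T=0$. If $T'$ is the child of $T\in\T_n$ with label $(a,b)$, let $j(T')\in\{0,\dots,K-1\}^k$ represent $a+g_T$, and put
\begin{equation}\label{child}
x_{T'}:=x_T+\ell_{n+1}V(\theta_T)j(T')+\delta_n\big(U_T+H(T')\be_d\big).
\end{equation}
The \emph{plate} $P_T$ of $T\in\T_n$ is the closed $2(d+2)\delta_n$-neighborhood of its \emph{core} $x_T+\ell_nV(\theta_T)[0,1]^k$.

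By \eqref{tilt}, the core of $T'$ lies within $\delta_{n+1}$ of
\begin{equation}\label{model}
x_T+\delta_nU_T+\ell_{n+1}V(\theta_T)\big(j(T')+[0,1]^k\big)+\delta_nH(T')\be_d.
\end{equation}
So it lies within $(d+2)\delta_n$ of the core of $T$, and $P_{T'}\subset P_T$.

Next consider two different children $T',T''$ of $T$. The map $(u,y)\mapsto V(\theta_T)u+y\be_d$ is $2$-bi-Lipschitz. If $H(T')=H(T'')$, then $j(T')$ and $j(T'')$ are distinct and congruent modulo $4$, so the two sets \eqref{model} are at least $\ell_{n+1}\geq K\delta_{n+1}$ apart. If $H(T')\neq H(T'')$, their distance is at least
$$\tfrac12(4B_{n+1})^{-k}\delta_n\geq c_d\,M^{d-s}\delta_{n+1}.$$
We fix $K$ so large that $\dist(P_{T'},P_{T''})\geq\delta_{n+1}$ in both cases. As the plates are nested, it follows that
\begin{equation}\label{separation}
\dist(P_S,P_T)\geq\delta_n,\qquad\forall\,S\neq T\in\T_n.
\end{equation}
Let $\mu$ be the probability measure with $\mu(P_T)=N_n^{-1}$ for all $n$ and all $T\in\T_n$.

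\subsection{Ahlfors--David regularity}
We show that $\mu$ is $s$-regular for every choice of the parameters. The reason is the same as for self-affine carpets with uniform fibres.

Fix $T\in\T_n$ and pick a path $T=T_n\supset T_{n+1}\supset\cdots$ by choosing children uniformly at random. By \eqref{child}, $N_n\mu|_{P_T}$ is the law of
\begin{equation}\label{point}
z=x_T+\sum_{m>n}\Big(\ell_mV(\theta_{T_{m-1}})j(T_m)+\delta_{m-1}\big(U_{T_{m-1}}+H(T_m)\be_d\big)\Big).
\end{equation}
Among the children of any node, each value of $j$ occurs equally often. So the digits $j(T_m)$ are independent and uniform, and $u:=\sum_{m>n}K^{n-m}j(T_m)$ is uniform in $[0,1]^k$. Since every $\theta_{T_m}$ lies in $T$, \eqref{tilt} gives
$$z=x_T+\ell_nV(\theta_T)u+O(\delta_n).$$
Recall that $\delta_n/\ell_n=L_n^{-1}$. Thus $z$ falls in any given ball of radius $\delta_n/3$ with probability $\lesssim L_n^{-k}$. For a suitable $C$, it falls in any ball of radius $C\delta_n$ centered in $P_T$ with probability at least $L_n^{-k}$. By \eqref{separation}, a ball of radius $\delta_n/3$ meets at most one plate of generation $n$. As $N_n^{-1}L_n^{-k}=N_n^{-2}\approx\delta_n^s$, we get
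$$\mu(B(x,\delta_n/3))\lesssim\delta_n^s\lesssim\mu(B(x,C\delta_n)),\qquad\forall\,x\in\supp\mu.$$
Together with \eqref{scales}, this shows that $\mu$ is $s$-regular.

\subsection{The average of a plate}
Let $\nu_T$ be the law of $z-x_T$ in \eqref{point} when the parameters at $T$ and at all its descendants are also random, uniform, and independent of each other and of the path. This measure depends only on $T$, and its translate by $x_T$ is supported in $P_T$. For $T\in\T_n$ put
$$W_T(\xi):=\prod_{i=1}^k\big(1+\ell_n|\xi\cdot v_i(\theta_T)|\big)^{-1}.$$

\begin{lem}\label{lem-average}
For all $A>0$ and $T\in\T_n$ we have $|\widehat{\nu_T}(\xi)|\lesssim_A(1+\delta_n|\xi|)^{-A}W_T(\xi)$.
\end{lem}
\begin{proof}
Condition on the path. Then $\theta_{T_m}$ and $H(T_m)$ are fixed. Because of the random shifts $g_{T_m}$, the digits $j(T_m)$ are still independent and uniform, and they are independent of the vectors $U_{T_m}$. With $c_{m,i}:=\xi\cdot v_i(\theta_{T_m})$, the conditional expectation of $e(\xi\cdot z)$ therefore has modulus
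$$\prod_{m\geq n}|\widehat{\chi_{[0,1]^d}}(\delta_m\xi)|\cdot\prod_{i=1}^k\Big|\E\,e\Big(\sum_{m>n}\ell_mc_{m-1,i}\,j_i(T_m)\Big)\Big|.$$
Each factor of the first product is at most $1$ and is $\lesssim(1+\delta_m|\xi|)^{-1}$. By \eqref{scales}, this product is $\lesssim_A(1+\delta_n|\xi|)^{-A-k}$.

In the $i$th factor of the second product, regard the $j_i(T_m)$ as the base $K$ digits of a uniform $u\in[0,1]$. Summation by parts turns the expectation into
$$\int_0^1e\big(\ell_nc_{n,i}u+\Phi(u)\big)\,du,\qquad\Phi(u):=\sum_{m>n}\ell_m(c_{m,i}-c_{m-1,i})\{K^{m-n}u\},$$
where $\{\cdot\}$ is the fractional part. The total variation of $\Phi$ is
$$\lesssim\sum_{m>n}\ell_m\frac{|\xi|}{L_{m-1}}K^{m-n}\lesssim\delta_n|\xi|.$$
Integrating by parts, the integral is $\lesssim(1+\delta_n|\xi|)/(1+\ell_n|c_{n,i}|)$. Multiply these bounds and average over the path.
\end{proof}

\subsection{Choosing signs on a tree}
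At $|\xi|\approx\delta_n^{-1}$ the sum $\sum_TW_T(\xi)$ can be logarithmically large, so some cancellation is necessary. We need it inside all subtrees at once, at a cost that depends on the height of the subtree and not on the size of the whole tree. The next lemma provides this. Subgaussian distributions of signs on trees also appear, for a different problem, in \cite{KRR}.

\begin{lem}\label{lem-signs}
Consider a finite rooted tree whose leaves all have the same depth, and let $\Gamma\geq1$. Suppose that to each node $S$ at height $h\geq1$ above the leaves we attach at most $e^{\Gamma h}$ complex vectors $y=(y_T)$, indexed by the leaves below $S$. Then there are signs $\sigma_T=\pm1$ on the leaves such that, for every such $S$ and $y$,
$$\Big|\sum_T\sigma_Ty_T\Big|\leq8\sqrt{\Gamma h}\,\Big(\sum_T|y_T|^2\Big)^{1/2}.$$
\end{lem}
\begin{proof}
Taking real and imaginary parts, we may assume that there are at most $2e^{\Gamma h}$ vectors at each node and that they are real. Let $c_h:=\frac12\prod_{j=1}^h(1+2^{-j})<2$. For each node $S$ of height $h$ we construct a random sign vector $\sigma$ on the leaves below $S$ with three properties. It has the same law as $-\sigma$, it always satisfies the required inequalities at $S$ and at all nodes below $S$, and
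\begin{equation}\label{subgaussian}
\E\exp(\sigma\cdot y)\leq\exp(c_h|y|^2)\quad\text{for every real vector }y.
\end{equation}
Any outcome at the root then proves the lemma.

For a leaf take a fair sign. For $h\geq1$, join independent copies of the vectors constructed for the children of $S$. The result is symmetric and satisfies \eqref{subgaussian} with $c_{h-1}$. In particular $\mathbb P(|\sigma\cdot y|>\lambda|y|)\leq2e^{-\lambda^2/8}$. So the event $G$ that all inequalities at $S$ hold has
$$\mathbb P(G)\geq1-4e^{-7\Gamma h}\geq(1+2^{-h})^{-1}.$$
We condition on $G$. This event is invariant under $\sigma\mapsto-\sigma$, so the new law is symmetric. Since $\cosh-1\geq0$,
\begin{align*}
\E[\exp(\sigma\cdot y)\mid G]&=1+\E[\cosh(\sigma\cdot y)-1\mid G]\\
&\leq1+(1+2^{-h})\big(\exp(c_{h-1}|y|^2)-1\big)\leq\exp(c_h|y|^2).
\end{align*}
The last step is Bernoulli's inequality.
\end{proof}

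We apply this to our plates. Put
$$\Psi(r):=(1+r^{-1})^{\frac{s+k}4}(1+r)^{-d}.$$

\begin{prop}\label{prop-balance}
Fix the parameters in all generations before $n$, and let $\kappa\geq1$. For each $T\in\T_n$ let $Y_T$ be the Fourier transform of a signed measure on $P_T$ of total variation at most $1$. Suppose that
\begin{equation}\label{Y-bound}
|Y_T(\xi)|\leq C_A\,2^{-\kappa/d}(1+\delta_n|\xi|)^{-A}W_T(\xi),\qquad\forall\,A>0.
\end{equation}
Then there are signs $\sigma_T$ such that
$$\Big|\sum_{T\in\T_n}\sigma_TY_T(\xi)\Big|\lesssim\sqrt\kappa\,2^{-\kappa/d}\,\Psi(\delta_n|\xi|),\qquad\forall\,\xi\neq0.$$
The implicit constant depends on the $C_A$, but not on $n$ or $\kappa$.
\end{prop}
\begin{proof}
We regard $\T_n$ as the set of leaves, and $T$ always denotes a leaf. A node $S\in\T_m$ has height $h=n-m$ and lies above $n_S\leq(2K\beta)^{kh}$ leaves. Write $Z_S:=\sum_{T\subset S}\sigma_TY_T$.

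\smallskip\noindent\emph{Step 1: the signs.} For $S\in\T_m$ consider the norm
\begin{equation}\label{dual-norm}
|\xi|_S:=\delta_m|\xi|+\ell_m\max_i|\xi\cdot v_i(\theta_S)|.
\end{equation}
We have $|\xi\cdot(z-x_S)|\lesssim|\xi|_S$ for $z\in P_S$. So for $T\subset S$ the function $e(-\xi\cdot x_S)Y_T(\xi)$ is $O(1)$-Lipschitz in this norm.

Let $\Lambda$ be a constant to be fixed in Step 2. For $h\geq1$, take a net in the ball $\{|\xi|_S\leq\Lambda^h\}$ with mesh $2^{-\kappa-(d+1)h}/n_S$ in the same norm. By comparing volumes, $e^{C\kappa h}$ points suffice. Apply Lemma \ref{lem-signs} to the vectors $(Y_T(\xi))_{T\subset S}$, with $\xi$ in the net of $S$. By the Lipschitz bound, the resulting signs satisfy
\begin{equation}\label{local}
|Z_S(\xi)|\lesssim\sqrt{\kappa h}\,\Big(\Big(\sum_{T\subset S}|Y_T(\xi)|^2\Big)^{1/2}+2^{-\kappa-(d+1)h}\Big)\quad\text{if }|\xi|_S\leq\Lambda^h.
\end{equation}

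\smallskip\noindent\emph{Step 2: a partition adapted to $\xi$.} Fix $\xi\neq0$ and let $r:=\delta_n|\xi|$. Call $S\in\T_m$ \emph{resonant} if $\max_i|\xi\cdot v_i(\theta_S)|\leq2|\xi|/L_m$. The root is resonant. By \eqref{tilt}, for all $\theta\in S$,
\begin{equation}\label{dichotomy}
\max_i|\xi\cdot v_i(\theta)|\ \begin{cases}\leq3|\xi|/L_m,&\text{if $S$ is resonant},\\ \geq|\xi|/L_m,&\text{otherwise}.\end{cases}
\end{equation}
As $|S|=L_m^{-k}$, Lemma \ref{lem-sublevel} shows that each generation has $O(1)$ resonant nodes.

Descend from the root along every branch, and stop at the first node that is non-resonant or a leaf. The stopping nodes partition the leaves. There are $O(1)$ of each height, since apart from the root they have resonant parents.

Let $S\in\T_m$ be a stopping node of height $h\geq1$. Applying \eqref{dichotomy} to its parent gives $|\xi|_S\lesssim\delta_m|\xi|\leq(2M)^hr$. So we can fix $\Lambda$ such that \eqref{local} is available whenever $r\leq2^h$. Applying \eqref{dichotomy} to $S$ itself, and using $\ell_n|\xi|/L_m=rL_n/L_m\geq2^hr$, we get
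\begin{equation}\label{far}
W_T(\xi)\leq(1+2^hr)^{-1},\qquad\forall\,T\subset S.
\end{equation}

\smallskip\noindent\emph{Step 3: summation.} Let $j_1,\dots,j_k\geq0$ be integers. If $\ell_n|\xi\cdot v_i(\theta_T)|\leq2^{j_i}$ for all $i$, then every $\theta\in T$ satisfies $|\xi\cdot v_i(\theta)|\leq(2^{j_i}r^{-1}+1)|\xi|/L_n$. By Lemma \ref{lem-sublevel}, the number of such leaves is $\lesssim(1+r^{-1})^k2^{j_1+\cdots+j_k}$. Summing over dyadic ranges,
$$\sum_{T\in\T_n}W_T(\xi)^{3/2}\lesssim(1+r^{-1})^k.$$
Put $\tau:=(s-k)/4\in(0,1/4)$. With \eqref{far} we obtain
$$\Big(\sum_{T\subset S}W_T(\xi)^2\Big)^{1/2}\lesssim(1+2^hr)^{-1/4}(1+r^{-1})^{k/2}\leq2^{-\tau h}(1+r^{-1})^{\frac{s+k}4}.$$
If $r\leq2^h$, then $2^{-dh}\lesssim(1+r)^{-d}$. So \eqref{Y-bound} and \eqref{local} give
\begin{equation}\label{one-node}
|Z_S(\xi)|\lesssim\sqrt{\kappa h}\,2^{-\kappa/d}\,2^{-\tau h}\,\Psi(r).
\end{equation}
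If $r>2^h$, then $n_S\leq r^C$. The triangle inequality and \eqref{Y-bound} with large $A$ give $|Z_S(\xi)|\lesssim2^{-\kappa/d}r^{-d-1}$, so \eqref{one-node} holds again. Finally, each of the $O(1)$ stopping leaves contributes $\lesssim2^{-\kappa/d}\Psi(r)$ by \eqref{Y-bound}. The proposition follows by summing over $h$.
\end{proof}

\subsection{Fourier decay}
Let $\mu_n:=N_n^{-1}\sum_{T\in\T_n}\nu_T(\cdot-x_T)$. This measure depends only on the parameters in the generations before $n$. It gives mass $N_n^{-1}$ to each plate of generation $n$, so $\mu_n\to\mu$ weakly.

Suppose the parameters before generation $n$ have been chosen. For $T\in\T_n$, let $F_T(g,U;\xi)$ be the average of $e(\xi\cdot x_{T'})\widehat{\nu_{T'}}(\xi)$ over the children $T'$ of $T$, where $x_{T'}$ is given by \eqref{child} with $(g_T,U_T)=(g,U)$. By the definition of $\nu_T$, its mean over uniform $(g,U)$ is $\E F_T(\xi)=e(\xi\cdot x_T)\widehat{\nu_T}(\xi)$. Hence
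\begin{equation}\label{increment}
\widehat{\mu_{n+1}}(\xi)-\widehat{\mu_n}(\xi)=\frac1{N_n}\sum_{T\in\T_n}\big(F_T(g_T,U_T;\xi)-\E F_T(\xi)\big).
\end{equation}
By \eqref{tilt}, $W_{T'}(\xi)\lesssim(1+\delta_n|\xi|)^kW_T(\xi)$. Also $F_T$ depends on $U$ only through the factor $e(\delta_n\xi\cdot U)$. So Lemma \ref{lem-average} gives
\begin{equation}\label{F-bound}
|F_T|+|\nabla_UF_T|\lesssim_A(1+\delta_n|\xi|)^{-A}W_T(\xi).
\end{equation}

Now encode $(g_T,U_T)$ by a sequence of signs $\sigma_{T,1},\sigma_{T,2},\dots$. The first $k\log_2K$ signs determine $g_T$. The others give the binary digits of the $d$ coordinates of $U_T$, taken in turn. Independent fair signs correspond to uniform $(g_T,U_T)$. Let $Y_{T,\kappa}$ be half the difference between the conditional expectations of $F_T$ given $(\sigma_{T,1},\dots,\sigma_{T,\kappa-1},1)$ and given $(\sigma_{T,1},\dots,\sigma_{T,\kappa-1},-1)$. As $F_T$ is continuous in $U$, every sequence of signs satisfies
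$$F_T(g_T,U_T;\xi)-\E F_T(\xi)=\sum_{\kappa\geq1}\sigma_{T,\kappa}Y_{T,\kappa}(\xi).$$

The function $Y_{T,\kappa}$ depends only on the first $\kappa-1$ signs. It is the Fourier transform of half the difference of two probability measures on $P_T$. It satisfies \eqref{Y-bound} by \eqref{F-bound}, because for $\kappa>k\log_2K$ a change of the $\kappa$th sign keeps $g_T$ and moves $U_T$ by $O(2^{-\kappa/d})$.

So for $\kappa=1,2,\dots$ in turn we can choose $(\sigma_{T,\kappa})_{T\in\T_n}$ by Proposition \ref{prop-balance}. This fixes the parameters in generation $n$. Since $\sum_\kappa\sqrt\kappa\,2^{-\kappa/d}<\infty$, \eqref{scales} and \eqref{increment} give
$$|\widehat{\mu_{n+1}}(\xi)-\widehat{\mu_n}(\xi)|\lesssim\delta_n^{s/2}\Psi(\delta_n|\xi|)\lesssim|\xi|^{-s/2}\min\big\{(\delta_n|\xi|)^{\frac{s-k}4},(\delta_n|\xi|)^{\frac s2-d}\big\}.$$
The scales $\delta_n$ decrease geometrically, so the sum of the right side over $n$ is $\lesssim|\xi|^{-s/2}$. By Lemma \ref{lem-average}, $\widehat{\mu_0}$ decays rapidly. Hence $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$, and Theorem \ref{thm-Mitsis} is proved.

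\section{Salem sets of finite Hausdorff measure}\label{sec-finite}
It remains to prove Theorem \ref{thm-main} for $t=s<d$. A point mass works for $s=0$, so assume $s>0$.

\subsection{Coverings prevent faster decay}
Suppose that
\begin{equation}\label{cover}
\text{$E$ is covered by $O(\rho^{-s})$ balls of radius $\rho$, along a sequence $\rho\to0$.}
\end{equation}
Then $\mathcal H^s(E)<\infty$, and (iii) follows by a classical argument. Indeed, let $\nu$ be a complex measure on $E$ with $\hat\nu(\xi)=o(|\xi|^{-s/2})$. By Cauchy--Schwarz and Plancherel, along the sequence in \eqref{cover},
$$\|\nu*\psi_\rho\|_{L^1}^2\lesssim\rho^{d-s}\int|\hat\nu(\xi)|^2|\hat\psi(\rho\xi)|^2\,d\xi\to0,$$
where we used $s<d$. So $\nu=0$.

The support of a compactly supported $s$-regular measure satisfies \eqref{cover}. Thus Theorem \ref{thm-Mitsis} and the sphere settle the range $d\geq2$, $d-1\leq s<d$. For the other cases it suffices to find a probability measure whose support satisfies \eqref{cover}, such that for some $A$
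\begin{equation}\label{two-bounds}
\mu(B(x,r))\leq Ar^s,\qquad|\hat\mu(\xi)|\leq A|\xi|^{-s/2}.
\end{equation}
The first bound also gives $\mathcal H^s(E)>0$. We construct such a measure for every $0<s<d$.

\subsection{Pieces with almost disjoint spectra}
Kaufman's construction \cite{Kau81} rests on the fact that an integer has few large prime factors, and it loses a logarithm because primes are sparse. We replace this by the fact that a polynomial over $\F_p$ has few roots. Polynomial curves over finite fields, carried to $\R^d$ by digit expansions, are also the basis of \cite{LSX}, where they are combined with the Weil bound.

For a prime $p$ put
$$\rho:=p^{-2/s},\qquad Q:=\big\lfloor p^{\frac{d-s}{10d^2}}\big\rfloor.$$

\begin{lem}\label{lem-pieces}
There is $C=C(d,s)$ with the following property. For every large prime $p$ there are smooth probability densities $\omega_1,\dots,\omega_J$, with $p/2\leq J\leq p$, such that
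\begin{enumerate}[(a)]
\item each $\omega_a$ is supported in $B(0,C/Q)$, and in a union of at most $Cp$ balls of radius $\rho$;
\item $\omega_a(B(x,r))\leq Cp\,r^s$ for all $a$, $x$, $r$;
\item $\sum_a|\widehat{\omega_a}(\xi)|\leq Cp\,|\xi|^{-s/2}$ for $|\xi|\geq Q^3$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $m=m(d,s)\geq2$ with $Q^m\geq\rho^{-2}$ for all large $p$, and let $n:=md$. Define
$$\Pi:\R^n=(\R^d)^m\to\R^d,\qquad\Pi(y_1,\dots,y_m):=\sum_{i=1}^mQ^{-i}y_i.$$
Let $\Phi\in C_0^\infty(\R^n)$ be the convolution of $\chi_{[0,1]^n}$ with a smooth probability density. Then $\hat\Phi(0)=1$, and $\hat\Phi$ vanishes on the rest of $\Z^n$.

For $z\in\F_p^n\setminus\{0\}$ let $\Gamma_z:=\{y\in\Z^n:y\bmod p\in\F_pz\}$. Let $\tau_z$ be the measure that puts mass $p^{-1}\Phi(y/p)$ at $\Pi(y/p)$ for each $y\in\Gamma_z$. Only $O(p)$ of these masses are nonzero. The lattice $\Gamma_z/p$ has covolume $p^{-1}$, and Poisson summation gives
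$$\widehat{\tau_z}(\xi)=\sum_{l\in\Z^n:\ l\cdot z\equiv0\ (\mathrm{mod}\ p)}\hat\Phi(\Pi^*\xi+l),\qquad\Pi^*\xi=(Q^{-1}\xi,\dots,Q^{-m}\xi).$$
In particular $\tau_z$ is a probability measure. For a matrix $G\in GL_n(\F_p)$ to be chosen, set
$$z_a:=G(1,a,\dots,a^{n-1}),\qquad\omega_a:=\tau_{z_a}*\psi_\rho,\qquad a\in\F_p.$$
Then (a) is clear.

We next prove (c). If $l\notin p\Z^n$, then $l\cdot z_a$ is a nonzero polynomial in $a$, so it has fewer than $n$ roots. If $Q^3\leq|\xi|\leq\rho^{-2}$, then some coordinate of $\Pi^*\xi$ has modulus between $Q$ and $Q^2\leq p/2$, so $\dist(\Pi^*\xi,p\Z^n)\geq Q$. For these $\xi$, the rapid decay of $\hat\Phi$ gives
$$\sum_a|\widehat{\tau_{z_a}}(\xi)|\leq n\sum_{l\in\Z^n}|\hat\Phi(\Pi^*\xi+l)|+p\sum_{l\in p\Z^n}|\hat\Phi(\Pi^*\xi+l)|\lesssim1.$$
Now multiply by $|\hat\psi(\rho\xi)|\lesssim(\rho|\xi|)^{-s/2}=p|\xi|^{-s/2}$. For $|\xi|\geq\rho^{-2}$ it is enough to use $|\hat\psi(\rho\xi)|\lesssim(\rho|\xi|)^{-s}\leq|\xi|^{-s/2}$.

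For (b) we choose $G$ and discard some values of $a$. Let $R$ be the diameter of $\supp\Phi$, and
$$D:=\{y\in\Z^n\setminus p\Z^n:|y|\leq Rp,\ |\Pi(y/p)|\leq4\rho^{1/2}\}.$$
On $D$, the integer vector $Q^m\Pi(y)$ takes $O((pQ^m\rho^{1/2})^d)$ values. Its value determines $y_m$ modulo $Q$. Once $y_m$ is chosen, it determines $y_{m-1}$ modulo $Q$, and so on, and at the end it determines $y_1$. So each value is taken $O((p/Q)^{(m-1)d})$ times, and $\#D\lesssim p^nQ^d\rho^{d/2}$.

If $G$ is uniformly random, a given $y\in D$ lies in $\Gamma_{z_a}$ with probability at most $p^{1-n}$. Thus $\Gamma_{z_a}$ meets $D$ with probability $\lesssim Q^dp^{1-d/s}=o(1)$. Fix $G$ such that $\Gamma_{z_a}\cap D=\emptyset$ for at least half of all $a$, and keep only these.

For such $a$, all $y$ that contribute to a given ball of radius $2\rho^{1/2}$ are congruent modulo $p$. So there are $O(1)$ of them, and the ball has $\tau_{z_a}$-mass $\lesssim p^{-1}=p\rho^s$. Therefore, for $r\leq\rho^{1/2}$,
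$$\omega_a(B(x,r))\lesssim p\rho^s\min\{1,(r/\rho)^d\}\leq p\,r^s.$$
For $r\geq\rho^{1/2}$ we have $p\,r^s\geq1$, and (b) is trivial.
\end{proof}

\subsection{Iteration}
The point of the next lemma is that constants do not multiply from one step to the next.

\begin{lem}\label{lem-step}
There is $C_*=C_*(d,s)\geq1$ with the following property. Let $\lambda$ be a smooth compactly supported probability density satisfying \eqref{two-bounds} with some $A\geq C_*$, and let $0<\epsilon<1$. Then there is another such density $\lambda'$ satisfying \eqref{two-bounds} with $A+\epsilon$. Its support lies in the $\epsilon$-neighborhood of $\supp\lambda$, and in a union of at most $C_*\rho^{-s}$ balls of some radius $\rho<\epsilon$.
\end{lem}
\begin{proof}
Let $p$ be a large prime, take independent points $x_1,\dots,x_J$ with law $\lambda$, and put
$$\lambda':=\frac1J\sum_a\omega_a(\cdot-x_a).$$
The claims on the support follow from (a) and $p^2=\rho^{-s}$. The mean $\E\lambda'$ is the convolution of $\lambda$ with a probability measure. So it satisfies \eqref{two-bounds} with constant $A$, and its density is at most $\|\lambda\|_{L^\infty}$.

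For $|\xi|\geq Q^3$, (c) gives $|\widehat{\lambda'}(\xi)|\leq2C|\xi|^{-s/2}$. For $|\xi|\leq Q^3$ we have $|\xi|^{s/2}\leq p^{3/20}$. So for large $p$, Lemma \ref{lem-Hoeffding} shows that with probability at least $9/10$ all such $\xi$ satisfy $|\widehat{\lambda'}(\xi)-\E\widehat{\lambda'}(\xi)|\leq\epsilon|\xi|^{-s/2}$.

Let $B$ be a ball of radius $r$. By (b), $\lambda'(B)/(2Cr^s)$ is a sum of independent variables with values in $[0,1]$, and its mean is $\lesssim_\lambda r^{d-s}$. With $H:=(d+1)/(d-s)$, Chernoff's bound $\mathbb P(X\geq H)\leq(e\,\E X/H)^H$ gives
$$\mathbb P\big(\lambda'(B)\geq2CHr^s\big)\lesssim_\lambda r^{d+1}.$$
For each dyadic $r\leq1$, cover the $1$-neighborhood of $\supp\lambda$ by $O_\lambda(r^{-d})$ balls of radius $r$ with bounded overlap, and take a union bound. We find a dyadic $r_0=r_0(\lambda)>0$, independent of $p$, such that with probability at least $9/10$
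$$\lambda'(B(x,r))\leq C_*r^s,\qquad\forall\,x\in\R^d,\ r\leq r_0.$$
Here $C_*\geq2C$ depends only on $d$ and $s$.

For $r\geq1$ there is nothing to prove. Given $\epsilon'>0$, there is a finite family of balls, independent of $p$, such that each ball of radius $r\in[r_0,1]$ meeting $\supp\lambda'$ lies in a member of radius at most $(1+\epsilon')r$. For each member $B$ the variance of $\lambda'(B)$ is at most $1/J$. So with probability tending to $1$ we have $\lambda'(B)\leq\E\lambda'(B)+\epsilon'$ for all members. If $\epsilon'$ is small, this gives $\lambda'(B(x,r))\leq(A+\epsilon)r^s$ for $r_0\leq r\leq1$. For large $p$ the three events have a common outcome.
\end{proof}

Start with $\lambda_0=\psi$ and a large $A$. Apply Lemma \ref{lem-step} repeatedly, with $\epsilon_1=1/2$ and $\epsilon_{i+1}=\rho_i/2$, where $\rho_i<\epsilon_i$ is the radius obtained in step $i$. Then $\sum_i\epsilon_i\leq1$ and $\sum_{j>i}\epsilon_j\leq\rho_i$. Any weak limit point $\mu$ of the resulting measures $\lambda_i$ is a probability measure satisfying \eqref{two-bounds} with $A+1$. For each $i$, its support is covered by $C_*\rho_i^{-s}$ closed balls of radius $2\rho_i$. So \eqref{cover} holds, and the proof of Theorem \ref{thm-main} is complete.

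\section{Fourier restriction}\label{sec-restriction}
We prove Theorem \ref{thm-restriction}, using the notation of Section \ref{sec-Mitsis}. The estimate for $p\geq(4d-2s)/s$ is the theorem of Mockenhaupt, Mitsis, Bak and Seeger with $t=s$.

For the converse take $T\in\T_n$ and $f=\chi_{P_T}$, so that $\|f\|_{L^q(\mu)}=N_n^{-1/q}$. Recall the norm \eqref{dual-norm}, and that $|\xi\cdot(z-x_T)|\lesssim|\xi|_T$ on $P_T$. For a small $c>0$ it follows that $|\widehat{f\,d\mu}(\xi)|\geq(2N_n)^{-1}$ whenever $|\xi|_T\leq c$. This set of frequencies has volume $\approx\ell_n^{-k}\delta_n^{-1}=N_n^{-1}\delta_n^{-d}$. By \eqref{scales},
$$\frac{\|\widehat{f\,d\mu}\|_{L^p(\R^d)}}{\|f\|_{L^q(\mu)}}\gtrsim\delta_n^{\frac s{2q'}-\frac{2d-s}{2p}}.$$
When $p<\frac{2d-s}sq'$, the right side tends to infinity with $n$. Taking $q=2$ gives the first assertion.

\end{document}
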